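\documentclass[pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{From the generalized Langevin equation back to the driving\\ in the nonequilibrium Rouse model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what the effective dynamics of a tagged monomer retains of a Rouse chain under nonlinear, nonconservative driving. For a force on the far end we give the exact violation of the second fluctuation--dissipation relation, at every chain length and driving strength. The violation yields the total dissipated power through an explicit integral, and it vanishes if and only if the force is conservative. We then allow an arbitrary smooth bounded many-body force on top of linear on-site forces. We prove that the mean force on the tagged monomer, for arbitrarily weak motions during an arbitrarily short time, determines the chain length and the whole force field, up to a translation of the hidden monomers.
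\end{abstract}

\maketitle

\section{Introduction}

A probe in a complex medium reports on degrees of freedom that cannot be watched. Once these are eliminated, the probe is left with a friction that has memory, a colored noise and a statistical force. In equilibrium the second fluctuation--dissipation relation ties the noise to the friction \cite{kubo}, and the statistical force measures the free energy. Both facts fail for a driven medium, and it is not evident how much information about the driving survives the elimination.

Maes and Thomas \cite{mt} studied that problem for the Rouse chain. They derived a generalized Langevin equation (GLE) for one monomer when the opposite end is pulled by a constant force, sheared or trapped. All three forces are affine in the position. They obtained the kernels by recurrence in the chain length, and found that the second fluctuation--dissipation relation holds asymptotically for constant pulling but is broken by shear. They ended with two questions. Exactly how is the relation modified? And can the driving of the hidden monomers be reconstructed from the effective dynamics of the tagged one?

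Here we answer both for the Rouse chain, without assuming that the driving is linear or weak. For end driving, Theorem~\ref{t1} gives the violation and turns it into the entropy production of the whole chain. For forces on all monomers, Theorem~\ref{t2} recovers the force field itself, an unknown function of all hidden positions, from the mean force on one steered monomer.

The equilibrium GLE is known for the Rouse chain \cite{panja} and for linear networks \cite{shinkai}. Exact nonequilibrium versions exist for linear models with active noise or unequal temperatures \cite{vv,sk}; see also \cite{mk} for a tracer tied to an active polymer. For nonlinear media the violation has been expressed through a frenetic correlation function of the medium \cite{maes14,ms}, and bounded in terms of its stochastic entropy production \cite{tano}. The Harada--Sasa equality \cite{hs} converts a violation into heat, but only into the heat released by the observed coordinate, which can be a small part of the total \cite{ariga}. Hidden dissipation has been recovered under separation of time scales \cite{wang}, and for motors with a rank-one coupling at stall \cite{taye}. Theorem~\ref{t1} needs no such limit, and the drive may be any number of monomers away.

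On the inverse problem, unperturbed trajectories of one variable need not reveal irreversibility \cite{lucente}. Deterministic realization theory identifies a nonlinear system up to a change of coordinates \cite{sussmann}, and there are sharper results for a single nonlinearity \cite{bc} and for networks of known structure \cite{vh}. For partially observed diffusions, identifiability has been analyzed in near-linear parametric families \cite{browning}. We know of no earlier result that determines an unrestricted bounded force field of a noisy chain from one monomer.

Section~\ref{model} defines the model and Section~\ref{method} explains the method. The results are in Sections~\ref{end} and \ref{all}. The proofs are collected in Appendix~\ref{app}.

\section{Driven Rouse dynamics}\label{model}

The tagged monomer has position $x\in\mathbb R^d$ and is one end of the chain. The other $n\ge1$ monomers $R=(R_1,\dots,R_n)$ are hidden and obey
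\begin{equation}\label{eom}
m\ddot R_j+\zeta\dot R_j=-(LR)_j+\kappa x\,\delta_{j1}+F_j(R)+\xi_j .
\end{equation}
Here $(LR)_j=\kappa(2R_j-R_{j-1}-R_{j+1})$ for $j<n$ and $(LR)_n=\kappa(R_n-R_{n-1})$, with the convention $R_0=0$. The components of $\xi$ are independent white noises of covariance $2\zeta T\delta(t-t')$, and $k_B=1$. We take $\kappa,\zeta,T>0$ and $m\ge0$, so that inertial and overdamped chains are both included. In the notation of \cite{mt}, $N=n+1$ and $\zeta=m\gamma$.

\subsection{Types of driving}

We consider forces
\begin{equation}\label{class}
F_j(R)=M_jR_j+B_j(R).
\end{equation}
The $M_j$ are real $d\times d$ matrices, not necessarily symmetric. The field $B$ is smooth and bounded, with bounded derivatives, and is otherwise arbitrary. We assume that the linear part of \eqref{eom} is asymptotically stable. The class contains soft excluded volume, bounded anharmonic bond forces, nonreciprocal interactions and optical vortices, all of any strength.

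We speak of \emph{end driving} when $F_j=0$ for $j<n$ and $F_n$ depends only on $R_n$. The three forces of \cite{mt} are of that type.

For $x=0$ there is a unique steady state, with averages $\av{\cdot}$ and exponentially decaying correlations (Appendix~\ref{a1}). In it the driving supplies the power $P=\sum_j\av{F_j\cdot\dot R_j}$, with a Stratonovich product if $m=0$. The entropy production rate is $P/T$.

\subsection{Friction and noise}

The chain exerts on the tagged monomer the force $\Phi=\kappa(R_1-x)$. By \eqref{eom} this is a causal random functional of the path $x$, whether that path is free or imposed. We write $\av{\Phi(t)}^x$ for its mean along an imposed path. One may also read $x$ as the center of a harmonic trap that holds monomer $1$.

Let $\chi_{jk}(t)$ be the steady linear response of $R_j$ to a force on monomer $k$. To first order in $x$,
\begin{equation}\label{lin}
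\av{\Phi(t)}^x=\av{\Phi}-Kx(t)-\int_0^\infty\Gamma(s)\dot x(t-s)\,ds,
\qquad \Gamma(t)=\kappa^2\int_t^\infty\chi_{11}(s)\,ds,
\end{equation}
with $K=\kappa-\Gamma(0)$. The noise is $\eta=\Phi-\av\Phi$, taken at $x=0$. For affine $F$ the force is exactly \eqref{lin} plus $\eta$, which gives the stationary form of the GLE of \cite{mt}. For nonlinear $F$ these are the usual definitions of the friction kernel and the noise \cite{maes14}.

The second fluctuation--dissipation relation reads
\begin{equation}\label{fdr}
\av{\eta(t)\eta(0)^{\sf T}}=T\,\Gamma(t),\qquad t\ge0 .
\end{equation}
We measure its violation by the even function
\begin{equation}
\Delta(t)=\av{\eta(t)\cdot\eta(0)}-T\tr\Gamma(|t|),
\end{equation}
which involves the tagged monomer only.

\section{General method: moving the force field}\label{method}

Put $\hat u(\omega)=\int e^{i\omega t}u(t)\,dt$, and $\im X=(X-X^\dagger)/2i$ for a matrix $X$. The Green function of the undriven chain is
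\[
g(\omega)=(L-m\omega^2-i\zeta\omega)^{-1}.
\]
Its $d\times d$ blocks are multiples of the identity, and we treat them as numbers.

An extra force $h(t)$ would displace the undriven chain by $w(t)$, where $\hat w=g\hat h$. In the driven chain, substituting $R=Y+w$ removes $h$ from \eqref{eom} and replaces $F(Y)$ by $F(Y+w)$. Pushing on the chain is thus equivalent to moving the force field. We use that observation for small $w$ in Section~\ref{end} and for large $w$ in Section~\ref{all}.

Let $\chi_F$ be the linear response of $\av{F(R)}$ to $h$. Then $\Lambda=\hat\chi_F\,g^{-1}$ is its response to the displacement $w$. Let $S$ and $S_F$ be the Fourier transforms of the steady covariances of $R$ and of $F(R)$. For every force \eqref{class} and $\omega\ne0$ we show in Appendix~\ref{a2} that
\begin{equation}\label{key}
V:=S-\frac{2T}{\omega}\im\hat\chi
=g\Big[S_F-\frac{2T}{\omega}\im\Lambda\Big]g^\dagger .
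\end{equation}
This has the structure of the Dyson equation for the Keldysh Green function \cite{kamenev}. Since $\int_0^\infty e^{i\omega t}\Gamma(t)dt=\kappa^2[\hat\chi_{11}(\omega)-\hat\chi_{11}(0)]/i\omega$ and $\hat\chi_{11}(0)$ is real,
\begin{equation}\label{dv}
\hat\Delta(\omega)=\kappa^2\tr V_{11}(\omega).
\end{equation}

We also need the last column of $g$. Define
\[
U_{-1}=0,\qquad U_0=1,\qquad U_{j+1}=\Big(2-\frac{m\omega^2+i\zeta\omega}{\kappa}\Big)U_j-U_{j-1},
\]
which are Chebyshev polynomials of the second kind. Rows $j<n$ of $g^{-1}g=1$ give $g_{jn}=U_{j-1}g_{1n}$, and row $n$ fixes $g_{1n}$:
\begin{equation}\label{cheb}
g_{jn}=\frac{U_{j-1}}{\kappa\,(U_n-U_{n-1})}.
\end{equation}
Finally, let
\[
\Theta_n(\omega)=\sum_{j=0}^{n-1}|U_j|^2 ,
\]
a positive polynomial in $\omega^2$ that does not depend on the driving.

\section{Driving at the far end}\label{end}

\subsection{In general}

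\begin{theorem}\label{t1}
For end driving and every $n$, the following hold.

(a) The violation at the tagged monomer is
\begin{equation}\label{viol}
\hat\Delta(\omega)=\frac{\tr\big[(S_F)_{nn}-(2T/\omega)\im\Lambda_{nn}\big]}{|U_n-U_{n-1}|^2}.
\end{equation}

(b) The power dissipated by the whole chain is
\begin{equation}\label{power}
P=\frac{\zeta}{\kappa^2}\int\frac{d\omega}{2\pi}\,\omega^2\,\Theta_n(\omega)\,\hat\Delta(\omega).
\end{equation}
The term $|U_{j-1}|^2$ of $\Theta_n$ contributes the heat released by monomer $j$.

(c) Three statements are equivalent: $F_n$ is a gradient; relation \eqref{fdr} holds; $\Delta\equiv0$.
\end{theorem}

The proof is in Appendix~\ref{a3}. Frequency integrals are understood as symmetric limits.

Part (a) says how the relation is modified. The drive has its own noise $S_F$ and its own friction $\im\Lambda/\omega$, the latter found by moving the force field. Their mismatch reaches the tagged monomer through a filter that is the same for every force.

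In part (b) the unknown force has disappeared. Apart from the constants of the undriven chain, only the friction and noise at the tagged monomer enter. For slow motion $U_j\simeq j+1$, so that $\Theta_n(0)=n(n+1)(2n+1)/6$. Applying the Harada--Sasa equality to monomer $1$ alone would therefore capture only a fraction of about $3/n^3$ of the low-frequency dissipation.

The theorem also holds for an interior tagged monomer, with $n$ its distance to the driven end. For imposed $x$ the other arm is an independent equilibrium bath and adds nothing to $\Delta$.

\subsection{Two and three monomers}

For a dimer $\Theta_1=1$, and \eqref{power} is the Harada--Sasa equality. The first new case is $n=2$, where for any end force
\[
P=\frac{\zeta}{\kappa^2}\int\frac{d\omega}{2\pi}\,\omega^2
\Big[1+\Big(2-\frac{m\omega^2}{\kappa}\Big)^2+\frac{\zeta^2\omega^2}{\kappa^2}\Big]\hat\Delta(\omega).
\]

\subsection{Linear forces}

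A constant force and a trap are gradients, so \eqref{fdr} holds for them, in agreement with \cite{mt}.

For the shear $F_n=fR_{n,y}\,e_x$ in two dimensions, the $y$-components are in equilibrium. Hence $\tr S_F=f^2(2T/\omega)\im g_{nn}$, while $\Lambda_{nn}=f e_xe_y^{\sf T}$ is traceless. Using $\im g_{nn}=\zeta\omega\sum_j|g_{jn}|^2$ we obtain
\begin{equation}
\hat\Delta(\omega)=\frac{2\zeta Tf^2\,\Theta_n(\omega)}{\kappa^2\,|U_n-U_{n-1}|^4},
\qquad
P=2Tf^2\int\frac{d\omega}{2\pi}\,(\im g_{nn})^2 .
\end{equation}
For a dimer, $P=Tf^2/(2\zeta\kappa)$ at every mass.

The $yy$ entry of \eqref{fdr} is not violated, and $\Gamma_{xx}$ keeps its undriven value, with $\int_0^\infty\Gamma_{xx}\,dt=n\zeta$. The zero-frequency ratio of noise to friction along the shear is therefore
\[
\frac{T_{\rm eff}}{T}=1+\frac{f^2}{\kappa^2}\,\frac{(n+1)(2n+1)}{6}.
\]
A shear of order $\kappa/n$ already gives a violation of order one.

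\section{Driving on all monomers}\label{all}

\subsection{A drive that leaves no violation}\label{blind}

Theorem~\ref{t1} does not extend to every force. Take $m=0$ and $d=n=2$, with
\[
F_1=0,\qquad F_2=\psi(|r|)\,r^\perp,\qquad r=R_2-R_1 .
\]
Here $r^\perp$ is $r$ rotated by a right angle, and $\psi\not\equiv0$ is smooth with compact support in $(0,\infty)$. The field $F_2\,e^{-\kappa r^2/2T}$ has zero divergence in $R_2$. The undriven Gibbs distribution is therefore stationary for every fixed $x$, which implies \eqref{fdr} (Appendix~\ref{a3}). Yet $P=\av{|F_2|^2}/\zeta>0$.

To see such a drive we use the full dependence of the mean force on the path, beyond the linear order \eqref{lin}.

\subsection{Reconstruction}

Write $b(R)=-LR+F(R)$ for the total force at $x=0$. A \emph{protocol} is a smooth path $x(t)$ with compact support in $(0,\tau)$, applied to a chain that starts in its steady state.

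\begin{theorem}\label{t2}
Consider two chains of the form \eqref{eom}--\eqref{class} with the same $d$ and $T$. Fix any $\tau>0$, $\delta>0$ and integer $k\ge0$. Suppose that $\av{\Phi(t)}^x$, $0\le t\le\tau$, is the same in both chains for all protocols with $\|x\|_{C^k}<\delta$.

Then the chains have the same $n$, $\kappa$, $\zeta$, $m$ and $M_1,\dots,M_n$. Moreover, there is a constant $a=(a_1,\dots,a_n)$ with $a_1=0$ such that their total forces satisfy
\begin{equation}\label{trans}
b'(R)=b(R+a)\qquad\text{for all }R\in\mathbb R^{nd}.
\end{equation}
If both chains are end driven, then $a=0$ and $F'=F$.
\end{theorem}

The conclusion cannot be improved. Under \eqref{trans} the substitution $R'=R-a$ maps one dynamics to the other and leaves $\Phi$ unchanged, so no experiment on the tagged monomer detects $a$.

That translation is physically harmless. The mean force on one monomer determines the law of the entire hidden trajectory up to the constant shift $a$. In particular it determines the entropy production and its fluctuations, and, up to that shift, the stationary distribution and the dynamical fluctuation functionals asked for in \cite{mt}.

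The proof is in Appendix~\ref{a4}, and its idea is as follows. Thermal noise makes the mean force analytic in the amplitude of the protocol, so weak protocols determine strong ones. Short, strong kicks on the tagged monomer can move the force field to any position in the hidden configuration space. Shaking the field fast and widely averages its bounded part to a constant, and the chain then relaxes as a linear one. If the shaking is interrupted briefly, with the field held at a chosen position, the chain receives an impulse equal to the local force, smeared over its thermal fluctuations. Every component of that impulse later shows up at the tagged monomer. The smearing becomes Gaussian and can be undone.

Impulsive controls, rapidly switched controls and the smoothing of a nonlinearity by dither are classical tools of control theory \cite{jurdjevic,warga,zames}. Recovering a linear chain from a continued fraction is also classical \cite{gladwell}. Here we combine them to identify a nonlinear stochastic dynamics.

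\subsection{An interior tagged monomer}

Suppose the tagged monomer has two arms, of known lengths $n_1$ and $n_2$, with known $\kappa,\zeta,m$ and with $M_j=0$. The bounded force $B$ may couple the arms. The proof of \eqref{trans} needs only controllability and observability of the linear part. By the Hautus test, these hold when no eigenvector of $L$ is orthogonal to the coupling with the tagged monomer.

An arm of length $n$ has the simple eigenvalues $4\kappa\sin^2[(2l-1)\pi/(4n+2)]$, $l=1,\dots,n$, and its eigenvectors do not vanish at its first monomer. It thus suffices that the arms share no eigenvalue, which is the case if $2n_1+1$ and $2n_2+1$ are coprime. Then \eqref{trans} holds, where now the shifts of the two neighbors of the tagged monomer sum to zero.

This covers $n_2=n_1+1$. For $n_2=n_1$ uniqueness fails, because a force field and its mirror image along the chain give the same data.

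\section{Conclusions and outlook}

Eliminating the hidden monomers of a driven Rouse chain loses much less than one might expect. For a force at the far end, friction and noise at the tagged monomer give the total dissipation exactly, and they obey the second fluctuation--dissipation relation only in equilibrium. For general forces that relation can hold out of equilibrium, but the nonlinear mean force still determines the dynamics.

Both theorems concern exact data. The weight $\Theta_n$ amplifies errors at high frequency. The reconstruction uses analytic continuation and Gaussian deconvolution, and we claim no stability estimate for it. The boundedness of $B$ excludes hard cores and finitely extensible bonds. We also leave open whether the spontaneous fluctuations of the tagged monomer, without any steering, determine the driving.

\appendix
\section{Proofs and computations}\label{app}

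\subsection{Steady state and response}\label{a1}

Let $Z=R$ if $m=0$, and $Z=(R,\dot R)$ if $m>0$. Equation \eqref{eom} becomes
\begin{equation}\label{sde}
dZ=[AZ+Jx+v(Z)]\,dt+\sigma\,dW,\qquad R_1=CZ,
\end{equation}
with $W$ a standard Wiener process. The stable matrix $A$ contains $L$ and the $M_j$. The drift $v$ comes from $B$ and is bounded and Lipschitz. Both $Jx$ and $v$ lie in the range of $\sigma$. The linear system $\dot z=Az+Jx$ has two properties.

\emph{Observability.} If $x=0$ and $Cz=0$ on a time interval, then $z=0$. Indeed, with $R_1=0$ the first equation of motion gives $R_2=0$, the second gives $R_3=0$, and so on.

\emph{Controllability.} A smooth $x$, compactly supported in any given open time interval, can steer any state to any other. To see this, choose a smooth $R_n(t)$. Equation $n$ then defines $R_{n-1}$, and so on, until equation $1$ defines $x$. The state is a triangular, invertible function of $R_n$ and its derivatives up to order $2n-1$ (order $n-1$ if $m=0$). These can be prescribed at both ends of the interval. By density, compactly supported controls reach a dense linear subspace from $z=0$, hence the whole state space.

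In particular $\Sigma_t=\int_0^te^{As}\sigma\sigma^{\sf T}e^{A^{\sf T}s}ds$ is positive definite for $0<t\le\infty$.

Now put $x=0$. Harris' theorem \cite{hms} gives a unique steady state, with exponential convergence in total variation, if there is a Lyapunov function and the transition laws from any two points of a sublevel set overlap uniformly. Stability of $A$ provides a quadratic Lyapunov function. For the overlap, take two initial points in a ball and let $z(t)$ be a controlled linear path that brings their difference to zero at time $1$. If $Z$ solves \eqref{sde}, then $Z+z$ solves it with a bounded drift added to the noise. Girsanov's theorem then gives a uniform overlap at time $1$.

In the steady state $Z(0)=\int_{-\infty}^0e^{-As}(v\,ds+\sigma\,dW)$ is a Gaussian variable plus a bounded one. Hence
\begin{equation}\label{tail}
\av{e^{\epsilon|Z|^2}}<\infty\quad\text{for some }\epsilon>0 ,
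\end{equation}
and covariances of observables of linear growth decay exponentially.

An extra force $\lambda h(t)$ is a shift of the noise. By the Cameron--Martin formula, for a square-integrable functional $O$ of the trajectory,
\begin{equation}\label{cm}
\av{O}^{\lambda h}=\big\langle O\,e^{\lambda I-\lambda^2\av{I^2}/2}\big\rangle,
\qquad I=\frac1{2\zeta T}\int h\cdot\xi\,dt .
\end{equation}
As $I$ is Gaussian, this is an entire function of $\lambda$. Its first order is Novikov's relation \cite{novikov},
\begin{equation}\label{nov}
\av{O(t)\,\xi(0)^{\sf T}}=2\zeta T\,\chi_O(t).
\end{equation}
For $O=R$ or $F(R)$, take $h$ supported in a unit interval and use the exponential mixing. It follows that the $L^2$ norm of $\chi_O$ on $[t,t+1]$ decays exponentially in $t$. All Fourier transforms used above therefore exist.

\subsection{Derivation of \eqref{key}}\label{a2}

In the steady state $R$ is the output of the stable filter $g$ with input $F(R)+\xi$. With \eqref{nov} this gives
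\begin{equation}\label{ss}
S=g\big[S_F+2\zeta T(1+\hat\chi_F+\hat\chi_F^\dagger)\big]g^\dagger,
\qquad \hat\chi=g+g\hat\chi_F=g+g\Lambda g .
\end{equation}
The definition of $g$ implies $g=g^\dagger+2i\zeta\omega\,gg^\dagger$. Hence $\im g=\zeta\omega\,gg^\dagger$ and
\[
g\Lambda g=g\,[\Lambda+2i\zeta\omega\hat\chi_F]\,g^\dagger .
\]
Taking imaginary parts,
\[
\im\hat\chi=g\big[\zeta\omega(1+\hat\chi_F+\hat\chi_F^\dagger)+\im\Lambda\big]g^\dagger .
\]
Multiplying by $2T/\omega$ and subtracting from $S$ in \eqref{ss} gives \eqref{key}.

\subsection{Proof of Theorem \ref{t1}}\label{a3}

(a) For end driving, the block rows $j<n$ of $S_F$ and $\Lambda$ vanish, and so do the block columns $j<n$ of $S_F$. For the columns of $\Lambda$, take a smooth compactly supported $w(t)$ with $w_n=0$, and apply the force $h=m\ddot w+\zeta\dot w+Lw$. The perturbed solution is exactly $R+w$, so $F$ is unchanged. Thus $\Lambda\hat w=\hat\chi_F\hat h=0$ for all such $w$.

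Only the $nn$ block of the bracket in \eqref{key} survives, and
\begin{equation}\label{vjj}
V_{jj}=|g_{jn}|^2\Big[(S_F)_{nn}-\frac{2T}{\omega}\im\Lambda_{nn}\Big]=|U_{j-1}|^2\,V_{11}.
\end{equation}
With \eqref{dv} and \eqref{cheb} this proves \eqref{viol}.

(b) The Harada--Sasa equality \cite{hs} holds for inertial and overdamped Langevin systems with position-dependent forces. In a steady state with zero mean velocities, it states that the heat flux from particle $j$ to the bath is
\[
q_j=\zeta\int\frac{d\omega}{2\pi}\,\tr\big[\omega^2S_{jj}-2T\omega\im\hat\chi_{jj}\big]
=\zeta\int\frac{d\omega}{2\pi}\,\omega^2\tr V_{jj}.
\]
The steady energy balance is $P=\sum_jq_j$. Inserting \eqref{vjj} and \eqref{dv} gives \eqref{power}.

(c) Relation \eqref{fdr} implies $\Delta\equiv0$, which by (b) implies $P=0$. In terms of the stationary density $\rho$ and the velocities $u=\dot R$, the standard entropy production formulas \cite{dcp} are
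\[
P=\frac1\zeta\big\langle|b-T\nabla\ln\rho|^2\big\rangle\quad(m=0),\qquad
P=\zeta\Big\langle\Big|u+\frac Tm\nabla_u\ln\rho\Big|^2\Big\rangle\quad(m>0).
\]
For $m=0$ we conclude that $b=T\nabla\ln\rho$. For $m>0$ we conclude that $\rho$ is a Maxwellian times a density $\rho_0(R)$, and the stationary Kramers equation gives $b=T\nabla\ln\rho_0$. In both cases $F_n$ is a gradient.

Conversely, let $F_n$ be a gradient. Then $M_n$ is symmetric, because $M_nR_n=\lim_{\lambda\to\infty}F_n(\lambda R_n)/\lambda$, and stability makes the Gibbs weight normalizable. For each fixed $x$ the steady state is thus
\begin{equation}\label{tilt}
\rho_x\propto\rho\,e^{\kappa x\cdot R_1/T}.
\end{equation}
Start from $\rho_x$ at time $-s$, keep the tagged monomer at $x$ until time $0$, and put it at the origin afterwards. The result for $t>0$ does not depend on $s$. Write $c_{11}(t)$ for the steady covariance of $R_1(t)$ with $R_1(0)$. To first order in $x$, independence of $s$ means
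\[
c_{11}(t+s)+T\int_t^{t+s}\chi_{11}(t')\,dt'=c_{11}(t).
\]
Letting $s\to\infty$ gives \eqref{fdr}. This is the classical argument \cite{kubo}. It uses only \eqref{tilt}, so it also applies to the example of Section~\ref{blind}. \qed

\subsection{Proof of Theorem \ref{t2}}\label{a4}

Primes refer to the second chain.

\emph{Step 1: from weak to arbitrary protocols.} A protocol $x$ acts as the force $\kappa x$ on monomer $1$. By \eqref{cm}, $\av{\Phi(t)}^{\lambda x}$ is entire in $\lambda$ for each chain. The two functions agree for small real $\lambda$, hence for all $\lambda$. The data therefore agree for every protocol.

\emph{Step 2: the linear part.} Write $Z=z+Y$ with $z(t)=\int_0^te^{A(t-s)}Jx(s)\,ds$. Then
\begin{equation}\label{Y}
dY=[AY+v(Y+z(t))]\,dt+\sigma\,dW,\qquad Y(0)=Z(0).
\end{equation}
Since $v$ is bounded, $\av{Y(t)}$ is bounded uniformly in the protocol. Hence
\[
\lim_{\lambda\to\infty}\lambda^{-1}\av{\Phi(t)}^{\lambda x}=-\kappa x(t)+\kappa\int_0^tCe^{A(t-s)}Jx(s)\,ds .
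\]
Narrow bumps $x$ of unit height determine $\kappa$. The integral then determines $Ce^{At}J$ on $(0,\tau)$, and by analyticity for all $t$.

The Laplace transform of $Ce^{At}J$ is $\kappa G_1(s)$. Here $G_j$ is the linear response at monomer $j$ of the subchain $j,\dots,n$ with its left neighbor held fixed. Eliminating monomers one at a time, as in the recurrence of \cite{mt},
\begin{align*}
G_j(s)^{-1}&=ms^2+\zeta s+2\kappa-M_j-\kappa^2G_{j+1}(s),\qquad j<n,\\
G_n(s)^{-1}&=ms^2+\zeta s+\kappa-M_n .
\end{align*}
Each $G_j$ is a nonzero rational matrix that tends to zero as $s\to\infty$. So $G_j^{-1}$ is a polynomial precisely when $j=n$. Its polynomial part gives $m$, $\zeta$ and $M_j$, and its remainder gives $G_{j+1}$. By induction, the chains have the same $n$ and the same $A,J,C,\sigma$.

\emph{Step 3: passing to limits.} Let $h(t,y)$ be a measurable vector field that is bounded, and Lipschitz in $y$ uniformly in $t$. Let $Y^h$ solve
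\[
dY=[AY+h(t,Y)]\,dt+\sigma\,dW,\qquad Y(0)=Z(0),
\]
and let $Y'^{\,h}$ be the solution started from $Z'(0)$. Call a pair $(h,h')$ \emph{matched} if
\[
C\av{Y^h(t)}=C\av{Y'^{\,h'}(t)}\qquad\text{for }0\le t\le\tau .
\]
By Steps 1 and 2, the pair $\big(v(\cdot+z(t)),\,v'(\cdot+z(t))\big)$ is matched for every $z$ generated by a protocol.

\begin{lemma}
Let $h_l$ and $h$ have a common bound and a common Lipschitz constant. Suppose $\int_0^th_l(s,y)\,ds\to\int_0^th(s,y)\,ds$ for all $t$ and $y$. Then $\av{Y^{h_l}(t)}\to\av{Y^h(t)}$. Limits of matched pairs in this sense are therefore matched.
\end{lemma}

\begin{proof}
Use the same noise and initial state for all solutions, and put $r_l(t)=\int_0^t(h_l-h)(s,Y^h(s))\,ds$. The $r_l$ are uniformly bounded. Each realization of $Y^h$ is continuous, hence a uniform limit of step functions. The hypothesis and the Lipschitz bound then give $r_l(t)\to0$. Gronwall's inequality yields
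\[
|Y^{h_l}(t)-Y^h(t)|\le|r_l(t)|+\text{const}\int_0^t|r_l(s)|\,ds ,
\]
and dominated convergence finishes the proof.
\end{proof}

\emph{Step 4: moving and averaging the force field.} Let $w(t)$ be a step function with values in the state space. Divide $[0,\tau]$ into intervals of small length $\ell$. During the first $\ell^2$ of each interval, use controllability to steer $z$ to the value of $w$ at the start of that interval. Put $x=0$ for the rest of it. Then $|z-w|=O(\ell)$ outside a set of times of measure $O(\ell)$.

Thus $w$ is a limit in measure of paths $z$ generated by protocols. The same follows for every Borel function $w$. During the steering $z$ may be very large, but that does not matter because $v$ and $v'$ are bounded. By the Lemma,
\begin{equation}\label{anyw}
\big(v(\cdot+w(t)),\,v'(\cdot+w(t))\big)\ \text{is matched for every Borel }w .
\end{equation}

Choose a $1$-periodic Borel function $\theta$ whose distribution over one period is the standard Gaussian on the state space. Fix a state vector $e$ and an interval $\mathcal I\subset(0,\tau)$, possibly empty. In \eqref{anyw} take $w=e$ on $\mathcal I$ and $w(t)=\lambda\theta(lt)$ off $\mathcal I$. As $l\to\infty$, the field off $\mathcal I$ converges in the sense of the Lemma to
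\[
v_\lambda(y)=\int_0^1v(y+\lambda\theta(s))\,ds .
\]
This is a Gaussian convolution, so its Lipschitz constant is at most $\|v\|_\infty/\lambda$.

Choose once and for all a sequence $\lambda\to\infty$ along which the bounded vectors $v_\lambda(0)$ and $v'_\lambda(0)$ converge, say to $c$ and $c'$. Then $v_\lambda\to c$ and $v'_\lambda\to c'$ pointwise. Applying the Lemma again, the pair
\begin{equation}\label{pulse}
h(t,y)=\begin{cases}v(y+e),&t\in\mathcal I,\\ c,&t\notin\mathcal I,\end{cases}
\qquad
h'(t,y)=\begin{cases}v'(y+e),&t\in\mathcal I,\\ c',&t\notin\mathcal I,\end{cases}
\end{equation}
is matched. The constants $c$ and $c'$ do not depend on $\mathcal I$ or $e$.

\emph{Step 5: reading the impulse.} Put $p=-A^{-1}c$ and $p'=-A^{-1}c'$. For empty $\mathcal I$ the solution is
\[
Y^0(t)=\mu_t+\int_0^te^{A(t-s)}\sigma\,dW(s),\qquad \mu_t=p+e^{At}(Z(0)-p).
\]
Matching gives $C\av{\mu_t}=C\av{\mu'_t}$ on $[0,\tau]$, and by analyticity for all $t$. Letting $t\to\infty$,
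\begin{equation}\label{cp}
Cp=Cp' .
\end{equation}

Now take $\mathcal I=[t_1,t_1+\epsilon]$. For $t\ge t_1+\epsilon$,
\[
\av{Y^h(t)-Y^0(t)}=\int_{\mathcal I}e^{A(t-s)}\big[\av{v(Y^h(s)+e)}-c\big]\,ds .
\]
On $\mathcal I$ we have $|Y^h-Y^0|=O(\epsilon)$. Dividing by $\epsilon$ and letting $\epsilon\to0$, the right-hand side tends to $e^{A(t-t_1)}H(t_1,e)$, where
\[
H(t,e)=\av{v(Y^0(t)+e)}-c .
\]
Both pairs in question are matched, so $Ce^{A(t-t_1)}[H(t_1,e)-H'(t_1,e)]=0$ for $t_1<t\le\tau$. By observability,
\begin{equation}\label{HH}
H(t,e)=H'(t,e)\qquad\text{for }0<t<\tau\text{ and all }e .
\end{equation}

\emph{Step 6: removing the thermal smearing.} Let $\mathcal N_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. Then
\[
H(t,e)+c=\Big\langle\int v(y)\,\mathcal N_{\Sigma_t}(y-e-\mu_t)\,dy\Big\rangle ,
\]
where the average is over $Z(0)$. We claim that this is analytic in $t>0$.

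For complex $t$ near a given $t_0>0$ the integrand is holomorphic, and the real part of $\Sigma_t^{-1}$ stays positive definite. Completing the square bounds the $L^1$ norm in $y$ of the Gaussian factor by $\text{const}\cdot\exp(\text{const}\,|\im\mu_t|^2)$. Moreover $|\im\mu_t|\le\text{const}\,|\im t|\,(1+|Z(0)|)$. By \eqref{tail}, the bound has a finite mean, uniformly in a small neighborhood of $t_0$. The theorems of Fubini and Morera prove the claim.

Equation \eqref{HH} therefore holds for all $t>0$. As $t\to\infty$, the law of $Y^0(t)$ tends to the Gaussian with mean $p$ and covariance $\Sigma_\infty$. We obtain
\[
\mathcal N_{\Sigma_\infty}*\big[v(\cdot+p)-c\big]=\mathcal N_{\Sigma_\infty}*\big[v'(\cdot+p')-c'\big].
\]
Gaussian convolution is injective on bounded continuous functions, since the Fourier transform of a Gaussian has no zeros. The two brackets are thus equal. Because $Ap=-c$ and $Ap'=-c'$, this says
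\[
A(y+p)+v(y+p)=A(y+p')+v'(y+p')\qquad\text{for all }y .
\]
The two drifts are translates of each other by $p-p'$.

For $m>0$, the vectors $c$ and $c'$ lie in the range of $\sigma$ and have no position component. It follows from $Ap=-c$ and $Ap'=-c'$ that $p$ and $p'$ have no velocity component. In both regimes we obtain \eqref{trans}, with $a$ the position part of $p-p'$. Equation \eqref{cp} gives $a_1=0$.

Finally, \eqref{trans} reads $F'(R)=F(R+a)-La$. If both chains are end driven, then $(La)_j=0$ for $j<n$. Together with $a_1=0$ this gives $a_2=\dots=a_n=0$. \qed

\end{document}
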